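\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Effectiveness of strong openness]
{Effectiveness of strong openness by one application of H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32U05, 32W05, 32A36}

\keywords{strong openness, effectiveness, plurisubharmonic function,
multiplier ideal sheaf, H\"ormander's estimate}


\begin{abstract}
In this article, we give a short proof of Guan and Zhou's effectiveness theorem
for the strong openness conjecture, with the sharp constant later found by Guan.
The proof consists of one orthogonal projection, taken with the weight $e^{-\varphi}-1$,
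and one application of H\"ormander's classical $L^{2}$ estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: strong openness}

For a plurisubharmonic function $\varphi$, the multiplier ideal $\mathcal{I}(\varphi)_{z_{0}}$
consists of the holomorphic germs $(f,z_{0})$ for which $|f|^{2}e^{-\varphi}$ is integrable near $z_{0}$.
Write $\mathcal{I}_{+}(\varphi)_{z_{0}}:=\bigcup_{p>1}\mathcal{I}(p\varphi)_{z_{0}}$.
Demailly (see \cite{De12}) proposed the following statement.

\medskip
\emph{\textbf{Strong openness conjecture:}
$\mathcal{I}_{+}(\varphi)_{z_{0}}=\mathcal{I}(\varphi)_{z_{0}}$.}
\medskip

Guan and Zhou proved it in \cite{GZ-open}.
Before that, Jonsson and Musta\c{t}\u{a} \cite{JM} had settled dimension two,
and Berndtsson \cite{Be13} had settled the case where $e^{-\varphi}$ is integrable,
with an explicit range of exponents $p$.
In \cite{GZ-eff}, Guan and Zhou obtained an explicit range in general.
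That theorem is the subject of this article.

\subsection{Effectiveness of strong openness}

Throughout, $D\subset\mathbb{C}^{n}$ is a pseudoconvex domain, not necessarily bounded, and $z_{0}\in D$.
The function $\varphi\not\equiv-\infty$ is negative and plurisubharmonic on $D$, and $F\in\mathcal{O}(D)$.
All integrals are taken with respect to Lebesgue measure, and
$$\|F\|_{\varphi}^{2}:=\int_{D}|F|^{2}e^{-\varphi}.$$
Let $c=c^{F}_{z_{0}}(\varphi):=\sup\{b\geq0:(F,z_{0})\in\mathcal{I}(2b\varphi)_{z_{0}}\}$ be the jumping number.
The generalized Bergman kernel of \cite{GZ-eff} is given by
$$K^{-1}_{\varphi,F}(z_{0}):=\inf\big\{\|F_{1}\|_{0}^{2}:F_{1}\in\mathcal{O}(D),\
(F_{1}-F,z_{0})\in\mathcal{I}_{+}(2c\varphi)_{z_{0}}\big\}.$$
(If $c=+\infty$, the conclusion of the theorem below is automatic.)
For $p>1$ put
$$\theta(p):=\Big(\frac{1}{(p-1)(2p-1)}\Big)^{1/p}.$$
Since $\theta(p)^{p}<\frac{1}{p-1}<\frac{p}{p-1}<(\frac{p}{p-1})^{p}$, we have
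\begin{equation}\label{e:theta}
\theta(p)<\frac{p}{p-1}.
\end{equation}

\begin{Theorem}[\cite{GZ-eff}, \cite{Guan}]\label{t:main}
Suppose that, for some $C_{1},C_{2}>0$,

$1)$ $\|F\|^{2}_{\varphi}\leq C_{1}$;

$2)$ $K^{-1}_{\varphi,F}(z_{0})\geq C_{2}$.

\noindent
Then $(F,z_{0})\in\mathcal{I}(p\varphi)_{z_{0}}$ whenever $p>1$ and
\begin{equation}\label{e:range}
\frac{p}{p-1}>\frac{C_{1}}{C_{2}}.
\end{equation}
In particular, this holds whenever $p>1$ and $\theta(p)>C_{1}/C_{2}$.
\end{Theorem}

The last assertion is the main theorem of \cite{GZ-eff}.
The larger range \eqref{e:range}, which is sharp, is due to Guan \cite{Guan}.

The proof in \cite{GZ-eff} rests on a $\bar\partial$-lemma with cut-off functions,
obtained from the twisted Bochner--Kodaira identity and a system of ODEs.
The lemma is applied on thin strips between level sets of $\varphi$, and the results are summed.
Guan \cite{Guan} derives from the same lemma a differential inequality
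for the minimal $L^{2}$ integrals on all sublevel sets.
Bao and Guan \cite{BG} proceed through optimal $L^{2}$ extension and a family of Bergman kernels.
Nguyen and Wang \cite{NW} avoid twisted estimates.
They combine Berndtsson's convexity theorem for a family of norms
with a separate $\bar\partial$-theorem that controls the family at infinity.
The shortest earlier proof that we know is Takakura's \cite{Ta}, which also treats several weights.
It establishes a sharp $L^{2}$ division theorem by means of a twisted estimate and a system of ODEs,
applies it to a family of weights, and integrates over the family.
Short proofs of the qualitative statement can be found in
\cite{Hiep}, \cite[Section 5]{NW} and \cite[Theorem 3.1.14]{Ch-lect}.

Each of these proofs of the effective theorem first builds a refined $L^{2}$ theorem
and then uses it along a family of domains, cut-offs or weights. This suggests:

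\begin{Question}\label{q:main}
Does Theorem \ref{t:main} follow directly from H\"ormander's estimate for a single weight?
\end{Question}

We show that it does. Put
$$A^{2}(p\varphi):=\{g\in\mathcal{O}(D):\|g\|_{p\varphi}<+\infty\},\qquad
d_{p}:=\inf_{g\in A^{2}(p\varphi)}\|F-g\|_{0}^{2}.$$
Theorem \ref{t:main} will be read off from the following global form of Guan's inequality (compare \cite{Ta}).

\begin{Proposition}\label{p:main}
If $\|F\|_{\varphi}<+\infty$, then for every $p>1$,
\begin{equation}\label{e:main}
d_{p}\leq\frac{p-1}{p}\,\|F\|^{2}_{\varphi}.
\end{equation}
\end{Proposition}

Apart from standard facts on regularization and normal families,
the only result used for Proposition \ref{p:main} and Theorem \ref{t:main} is H\"ormander's estimate.
There is no twisted estimate, extension or division theorem, cut-off function, or variation in a parameter.
Strong openness is not assumed, so we also recover it,
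together with Guan's sharp form of Berndtsson's result.

\begin{Corollary}[\cite{GZ-open}, \cite{Be13}, \cite{Guan}]\label{c:main}
$1)$ The strong openness conjecture holds.

$2)$ Let $K$ be the Bergman kernel of $D$ on the diagonal.
If $\|1\|_{\varphi}<+\infty$, $p>1$ and $\frac{p}{p-1}>K(z_{0})\|1\|^{2}_{\varphi}$,
then $e^{-p\varphi}$ is integrable near $z_{0}$.
\end{Corollary}

\subsection{Sources of the method}

Two known devices enter the proof.
The first is to carry an orthogonality relation from one weight to another before using H\"ormander's estimate.
It is due to Berndtsson and Charpentier \cite{BC}.
Chen \cite{Ch11} and B{\l}ocki \cite{Bl} applied it to the Ohsawa--Takegoshi theorem,
and it is iterated in Chen's recent short proof of the sharp extension theorem \cite{Ch26}.
The second is to apply the estimate to a holomorphic function multiplied by a derivative of the weight.
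This occurs in Berndtsson's curvature computation \cite{Be09},
whose real-variable model is in \cite{BrL}.

The contribution of this article is the choice of the weight $e^{-\varphi}-1$ for the projection,
together with Lemma \ref{l:key}, which then gives the sharp constant in one step.
The integral $\int|F|^{2}(e^{-\varphi}-1)$ itself already appears in the remark after Theorem B in \cite{NW},
as the outcome of integrating over their family of norms.

\section{Proof of the effectiveness of strong openness}

Fix $p>1$, and write
$$w(t):=e^{-t}-1\qquad(t<0).$$
Observe that $0<w(\varphi)\leq e^{-\varphi}\leq e^{-p\varphi}$.

\subsection{A lemma for Proposition \ref{p:main}}

The following lemma is proved in Section \ref{s:prep}.

\begin{Lemma}\label{l:key}
Assume that $\varphi<-\varepsilon$ on $D$ for some $\varepsilon>0$.
Let $G\in\mathcal{O}(D)$ satisfy $\int_{D}|G|^{2}w(\varphi)<+\infty$ and
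\begin{equation}\label{e:orth}
\int_{D}G\,\bar g\,w(\varphi)=0\qquad\text{for all }g\in A^{2}(p\varphi).
\end{equation}
Then
$$\int_{D}|G|^{2}\leq(p-1)\int_{D}|G|^{2}w(\varphi).$$
\end{Lemma}

\subsection{Proof of Proposition \ref{p:main}}

Replacing $\varphi$ by $\varphi-\varepsilon$ leaves $d_{p}$ unchanged
and multiplies $\|F\|^{2}_{\varphi}$ by $e^{\varepsilon}$.
As we can let $\varepsilon\to0$ afterwards, we may assume that $\varphi<-\varepsilon$.

Then $w(\varphi)\geq e^{\varepsilon}-1>0$.
Hence the holomorphic functions in $L^{2}(D,w(\varphi))$ form a Hilbert space $H$,
and convergence in $H$ implies convergence in $L^{2}(D)$.
The space $H$ contains $F$ and $A^{2}(p\varphi)$.

Let $G$ be the orthogonal projection of $F$ onto the orthogonal complement of $A^{2}(p\varphi)$ in $H$.
Then $F-G$ is a limit of elements of $A^{2}(p\varphi)$ in $H$, hence in $L^{2}(D)$,
and so $d_{p}\leq\|G\|_{0}^{2}$.
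By Lemma \ref{l:key}, and because a projection does not increase the norm,
$$d_{p}\leq(p-1)\int_{D}|G|^{2}w(\varphi)\leq(p-1)\int_{D}|F|^{2}w(\varphi)
=(p-1)\big(\|F\|_{\varphi}^{2}-\|F\|_{0}^{2}\big).$$
Taking $g=0$ in the definition of $d_{p}$ shows that $\|F\|_{0}^{2}\geq d_{p}$.
Therefore $p\,d_{p}\leq(p-1)\|F\|^{2}_{\varphi}$. \qed

\subsection{Proof of Theorem \ref{t:main}}

Suppose that $(F,z_{0})\notin\mathcal{I}(p\varphi)_{z_{0}}$, so that $1\leq2c\leq p$.
If $q>p$ and $g\in A^{2}(q\varphi)$, then $(g,z_{0})\in\mathcal{I}_{+}(2c\varphi)_{z_{0}}$.
Thus $F_{1}=F-g$ is admissible in the definition of $K^{-1}_{\varphi,F}(z_{0})$,
and Proposition \ref{p:main} gives
$$C_{2}\leq K^{-1}_{\varphi,F}(z_{0})\leq d_{q}\leq\frac{q-1}{q}\,C_{1}.$$
Letting $q\to p$, we get $\frac{p}{p-1}\leq\frac{C_{1}}{C_{2}}$, contrary to \eqref{e:range}.
The last assertion of the theorem follows from \eqref{e:theta}. \qed

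\subsection{Proof of Corollary \ref{c:main}}

Both deductions are standard.

1) Let $(F,z_{0})\in\mathcal{I}(\varphi)_{z_{0}}$.
After subtracting a constant from $\varphi$,
we have $\varphi<0$ and $\|F\|_{\varphi}<+\infty$ on a small ball $D$ around $z_{0}$.
By \eqref{e:main}, $d_{p}\to0$ as $p\to1$.
So $F$ is a locally uniform limit of holomorphic functions on $D$
whose germs lie in the ideal $\mathcal{I}_{+}(\varphi)_{z_{0}}$.
Every ideal of $\mathcal{O}_{z_{0}}$ is closed under uniform convergence on a fixed neighborhood of $z_{0}$
\cite[Theorem 6.3.5]{Ho-book}.
Hence $(F,z_{0})\in\mathcal{I}_{+}(\varphi)_{z_{0}}$. The opposite inclusion is clear.

2) If $e^{-p\varphi}$ is not integrable near $z_{0}$, then every $g\in A^{2}(p\varphi)$ vanishes at $z_{0}$,
so that $K(z_{0})\|1-g\|_{0}^{2}\geq1$.
Now \eqref{e:main} with $F\equiv1$ gives $\frac{p}{p-1}\leq K(z_{0})\|1\|^{2}_{\varphi}$. \qed

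\section{Proof of the preparatory lemma}\label{s:prep}

\subsection{H\"ormander's estimate}

We use the estimate of \cite{Ho65} in the following usual form
(see \cite[Th\'eor\`eme 4.1]{De82}).

\begin{Lemma}\label{l:H}
Let $\Omega\subset\mathbb{C}^{n}$ be a bounded pseudoconvex domain.
Let $\Phi$ and $v$ be smooth functions near $\overline{\Omega}$, with $\Phi$ strictly plurisubharmonic.
Then there is $g\in\mathcal{O}(\Omega)$ such that
$$\int_{\Omega}|v-g|^{2}e^{-\Phi}\leq\int_{\Omega}|\bar\partial v|^{2}_{i\partial\bar\partial\Phi}\,e^{-\Phi}.$$
\end{Lemma}

Here, for a $(0,1)$-form $\alpha$, the quantity $|\alpha|^{2}_{i\partial\bar\partial\Phi}$
is at each point the least $\kappa\geq0$ with $i\bar\alpha\wedge\alpha\leq\kappa\, i\partial\bar\partial\Phi$.
The function $u=v-g$ is H\"ormander's solution of $\bar\partial u=\bar\partial v$.

\subsection{Two functions of one variable}

For $t<0$ put $k(t):=e^{pt}w(t)\in(0,1)$, and define the positive functions
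$$\rho(t):=e^{-pt}\int_{t}^{0}k(s)\,ds,\qquad
h(t):=\frac{w(t)}{\rho(t)}=\frac{k(t)}{\int_{t}^{0}k(s)\,ds}.$$
Let $m:=k'/k=p-1-1/w$. Logarithmic differentiation gives
\begin{equation}\label{e:der}
(-\log\rho)'=p+h,\qquad h'=h(h+m).
\end{equation}
Since $h\rho=w$, it follows that
\begin{equation}\label{e:id}
(h^{2}-h')\rho=-mw=1-(p-1)w.
\end{equation}

The function $m$ is strictly decreasing and $k(t)\to0$ as $t\to0$, so
$$-k(t)=\int_{t}^{0}m(s)k(s)\,ds<m(t)\int_{t}^{0}k(s)\,ds.$$
This says that $h+m>0$. Hence $h'>0$.

Finally, let $a:=\int_{-\varepsilon}^{0}k(s)\,ds>0$.
For $t\leq-\varepsilon$ we have $h\leq1/a$ and $m<p$, and so
\begin{equation}\label{e:bounds}
\rho\geq ae^{-pt}\geq a,\qquad h^{2}\rho\leq a^{-1}w,\qquad h'\rho\leq(a^{-1}+p)\,w.
\end{equation}

\subsection{Proof of Lemma \ref{l:key}}

Exhaust $D$ by increasing pseudoconvex domains $D_{j}\subset\subset D$.
Convolving $\varphi$ and adding a small multiple of $|z|^{2}$,
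we get smooth strictly plurisubharmonic functions $\varphi_{j}$ near $\overline{D}_{j}$
such that $\varphi\leq\varphi_{j}<-\varepsilon$ and $\varphi_{j}\to\varphi$ pointwise.

Let $\Phi_{j}:=-\log\rho(\varphi_{j})$. By \eqref{e:der},
$$i\partial\bar\partial\Phi_{j}=\big(p+h(\varphi_{j})\big)\,i\partial\bar\partial\varphi_{j}
+h'(\varphi_{j})\,i\partial\varphi_{j}\wedge\bar\partial\varphi_{j}.$$
Thus $\Phi_{j}$ is strictly plurisubharmonic and
$|\bar\partial\varphi_{j}|^{2}_{i\partial\bar\partial\Phi_{j}}\leq1/h'(\varphi_{j})$.
Apply Lemma \ref{l:H} to $v=h(\varphi_{j})G$, for which $\bar\partial v=h'(\varphi_{j})G\,\bar\partial\varphi_{j}$.
We obtain $g_{j}\in\mathcal{O}(D_{j})$ with
\begin{equation}\label{e:Hj}
\int_{D_{j}}|h(\varphi_{j})G-g_{j}|^{2}\rho(\varphi_{j})\leq\int_{D_{j}}|G|^{2}\,(h'\rho)(\varphi_{j}).
\end{equation}

By \eqref{e:bounds} and $w(\varphi_{j})\leq w(\varphi)$,
both $|G|^{2}(h'\rho)(\varphi_{j})$ and $|G|^{2}(h^{2}\rho)(\varphi_{j})$
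are dominated by a fixed multiple of the integrable function $|G|^{2}w(\varphi)$.
As $\rho(\varphi_{j})\geq a$, the integrals $\int_{D_{j}}|g_{j}|^{2}$ are therefore bounded,
and a subsequence of $(g_{j})$ converges locally uniformly to some $g\in\mathcal{O}(D)$.
Recall that $\varphi$ is finite almost everywhere.
Fatou's lemma on the left of \eqref{e:Hj} and dominated convergence on the right give
\begin{equation}\label{e:H}
\int_{D}|h(\varphi)G-g|^{2}\rho(\varphi)\leq\int_{D}|G|^{2}\,(h'\rho)(\varphi)<+\infty.
\end{equation}

By \eqref{e:bounds}, $h(\varphi)G$ belongs to $L^{2}(D,\rho(\varphi))$, and by \eqref{e:H} so does $g$.
Since $\rho(\varphi)\geq ae^{-p\varphi}$, it follows that $g\in A^{2}(p\varphi)$.
As $h\rho=w$, hypothesis \eqref{e:orth} now says that
$h(\varphi)G$ and $g$ are orthogonal in $L^{2}(D,\rho(\varphi))$.
So the left side of \eqref{e:H} is at least $\int_{D}|G|^{2}(h^{2}\rho)(\varphi)$.
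By \eqref{e:id}, we conclude that
$$\int_{D}|G|^{2}\big(1-(p-1)w(\varphi)\big)=\int_{D}|G|^{2}\,(h^{2}\rho-h'\rho)(\varphi)\leq0,$$
which is the assertion of Lemma \ref{l:key}. \qed

\section{Discussion of inequalities \ref{e:theta} and \ref{e:main}}

\subsection{A remark on inequality \ref{e:theta}}

As $p\to1$,
$$(p-1)\theta(p)=(p-1)^{(p-1)/p}(2p-1)^{-1/p}\to1,$$
so the two sides of \eqref{e:theta} are asymptotically equal.
A version of \eqref{e:main} that lost a fixed factor greater than $1$
would therefore not give the theorem of \cite{GZ-eff} in full.

\subsection{Sharpness of inequality \ref{e:main}}

We use the example from \cite{GZ-eff,Guan}.
Let $D$ be the unit disc, $z_{0}=0$, $F\equiv1$ and $\varphi=\frac{1}{p}\log|z|^{2}$.
Every element of $A^{2}(p\varphi)$ vanishes at $0$, and
$$d_{p}=K^{-1}_{\varphi,1}(0)=\pi,\qquad\|1\|^{2}_{\varphi}=\frac{p}{p-1}\,\pi.$$
Thus equality holds in \eqref{e:main}.
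Since $e^{-p\varphi}$ is not integrable near $0$, the inequality in \eqref{e:range} has to be strict.

\end{document}
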